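# Tight Approximation for Generalized Makespan with Symmetric Norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the approximability of Generalized Makespan. In this extension of scheduling on unrelated machines, the load of a machine is a monotone symmetric norm of the sizes of its jobs. For $n$ jobs, Deng, Li and Rabani (2023) gave an $O(\log n)$-approximation. Ayyadevara, Bansal and Prabhu (2023) proved hardness $\Omega(\log^\delta n)$ for some constant $\delta>0$, and an integrality gap of $\Omega(\sqrt{\log n})$ for the configuration LP.

Our main result is an $O(\sqrt{\log n})$-approximation for arbitrary norms, which also shows that the integrality gap is $\Theta(\sqrt{\log n})$. It builds on an idea that Braverman, Jiang, Krauthgamer and Wu (2019) used for coresets: an ordered objective needs to be controlled only at a geometric sequence of ranks.

We prove that this ratio is optimal up to a constant factor, unless NP has quasi-polynomial time algorithms. The lower bound holds even for restricted assignment with one ordered norm common to all machines.

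## 1 Introduction

This paper concerns scheduling on unrelated machines when the load of a machine need not be the sum of its job sizes. A machine that runs its jobs in parallel pays for the largest one, and a sequential machine pays for the sum. Many costs lie in between, such as the sum of the few largest sizes. Symmetric norms express all of these, and also several such budgets at once, because a maximum of symmetric norms is a symmetric norm.

An instance of *Generalized Makespan* [DLR23] has $n$ jobs, $m$ machines, and sizes $s_{ij}\in[0,\infty]$, where $\infty$ forbids placing job $j$ on machine $i$. Machine $i$ has a norm $\psi_i$ on $\mathbb R^n$, given by a value oracle. This norm is monotone on $\mathbb R_+^n$ and invariant under permutations of the coordinates. The load of a set $S$ of jobs is
$$\operatorname{load}_i(S):=\psi_i\big((s_{ij})_{j\in S}\big),$$
with the vector padded by zeros. The goal is to partition the jobs into $S_1,\dots,S_m$ so as to minimize the *makespan* $\max_i\operatorname{load}_i(S_i)$.

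The basic example of such a norm is $\operatorname{top}_p$, the sum of the $p$ largest absolute values. Nonnegative combinations of these are called *ordered norms*. An instance has *restricted assignment* if $s_{ij}\in\{s_j,\infty\}$ for all $i,j$.

Deng, Li and Rabani [DLR23] obtained a $3$-approximation when each $\psi_i$ is a $\operatorname{top}_p$ norm, and an $O(\log n)$-approximation in general. Ayyadevara, Bansal and Prabhu [ABP23] showed that the problem is hard to approximate within $\Omega(\log^\delta n)$ for some constant $\delta>0$. They also showed that its configuration LP has integrality gap $\Omega(\sqrt{\log n})$. To our knowledge these are the best previous bounds. They leave open both the right exponent and whether any $o(\log n)$-approximation exists.

### 1.1 Our Contribution

We close the gap by improving both sides.

**Theorem 1.1 (informal version of Theorem 4.3).** *Generalized Makespan has a randomized $O(\sqrt{\log n})$-approximation algorithm that runs in expected polynomial time.*

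The guarantee is relative to the configuration LP. Together with [ABP23], it shows that the worst-case integrality gap of that LP is $\Theta(\sqrt{\log n})$. Our second result says that other methods cannot do better.

**Theorem 1.2 (informal version of Theorem 4.4).** *For some constant $c>0$, Generalized Makespan has no polynomial-time $c\sqrt{\log n}$-approximation, unless NP has quasi-polynomial time algorithms. This holds even for restricted assignment with the same ordered norm on all machines.*

Thus one $\operatorname{top}_p$ norm per machine admits a constant factor, whereas sums of such norms are already as hard as arbitrary symmetric norms. We have not optimized any constants.

### 1.2 Overview of Techniques

Our starting point is the simultaneous coreset for ordered clustering of Braverman, Jiang, Krauthgamer and Wu [BJKW19]. They write an ordered objective as a combination of $\operatorname{top}_p$ objectives, keep only a geometric sequence of ranks $p$, and pay once for each rank that is kept. Chakrabarty and Swamy [CS19] use a similar discretization in approximation algorithms. A sequence with constant ratio has $\Theta(\log n)$ ranks.

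We use a much larger ratio $R$, which leaves only $\log_R n$ ranks. This is too coarse for a general set of jobs, but it suffices for a set that has been *thinned* by a factor $R$. We measure thinness by an additive weight (Lemma 3.1). If every machine samples $K$ configurations from the LP, then the expected weight of the uncovered jobs drops by a factor $e^{K}$. This suggests a load of about $K+(\log n)/K$, which is $O(\sqrt{\log n})$ for the best $K$. Section 3 carries this out when there are few machines.

With many machines, the difficulty is to thin the jobs on all of them at once. The failure probability $2^{-\Theta(\sqrt{\log n})}$ is too large for a union bound. The usual local lemma does not apply either, as one machine may interact with all the others. We proceed in two steps. First, we try to cover each job only where its weight is high, and send it, if uncovered, only where its weight is low. This makes the total influence into and out of each machine polylogarithmic. Second, we prove a local lemma that needs only such bounds on total influence (Lemma 4.1).

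For the lower bound, well-separated ranks let one ordered norm count how many of $h$ job classes a machine serves. This is how the gap instance of [ABP23] works, and we adapt its size classes and norm. Each class poses a hitting-set problem. To reach $\sqrt{\log n}$ we need a hard hypergraph with only $2^{O(h)}$ hyperedges, in which the smallest hitting set has measure either at most $1/h$ or $\Omega(1)$. We obtain it from a long-code test based on random dyadic partitions, followed by a derandomized product of constant depth. See Section 4.4.

### 1.3 Related Work

For additive loads, Lenstra, Shmoys and Tardos [LST90] gave a $2$-approximation. If loads are additive and a symmetric norm is applied *across* machines, a constant factor is still possible [CS19], and even $2+\epsilon$ [IS21]. The $O(\log n)$ bound of [DLR23] allows norms in both places, and is tight in that generality because the problem then contains set cover. Submodular loads are much harder [SF11]. Online variants are studied in [KMS23], and packing under a norm budget in [AIS26].

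Several of our tools have precedents. Sampling configurations and treating the remainder by another method is the round-and-approximate scheme of [BCS09]. Splitting the options of a job at their median is a form of filtering [LV92]. Local-lemma rounding for column-sparse linear constraints is due to [LLRS01], and Harris and Srinivasan [HS19] handle bounded column sums. Lemma 4.1 is a quantitatively weaker analogue for nonlinear functions.

Our reduction uses the random split of labels from [LY94], long codes in the spirit of [DGKR05], and two-point sampling [CG89]. Gaps between many disjoint hitting sets and no small hitting set appear, with other parameters, in [FHKS02, GL18].

## 2 Preliminaries

We assume $n\ge2$, write $\log$ for $\log_2$, and let $H_n:=\sum_{q\le n}1/q$. Each function $\operatorname{load}_i$ is monotone and subadditive.

For a threshold $T>0$, a *configuration* of machine $i$ is a possibly empty set $S$ with $\operatorname{load}_i(S)\le T$. The configuration LP, denoted $\mathrm{CLP}(T)$, has a variable $y_{iS}\ge0$ for each configuration and requires
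$$\sum_S y_{iS}=1\quad\text{for all } i,\qquad\qquad \sum_i\sum_{S\ni j}y_{iS}=1\quad\text{for all } j.$$
It is feasible whenever $T\ge \mathrm{OPT}$. We solve it approximately by enumerating profiles, as in [CS19, DLR23], and include the argument for completeness.

**Lemma 2.1.** *Given $T$, one can in polynomial time either conclude that $\mathrm{CLP}(T)$ is infeasible or find a solution of $\mathrm{CLP}(5T)$.*

*Proof.* Rescale norms and sizes so that $T=1$ and $\psi_i(e_1)=1$. A *profile* is a non-increasing vector $w\in\mathbb R^n$ that has entries in $\{2^{-b}:0\le b\le\lceil\log n\rceil\}$ and is constant on each range of indices $[2^a,2^{a+1})$. There are $O(n^2)$ profiles. A set $S$ *fits* $w$ on machine $i$ if its sorted size vector is at most $w$ in every coordinate. Equivalently, for every job $j$,
$$|\{j'\in S:s_{ij'}\ge s_{ij}\}|\le N_{iwj}:=|\{q:w_q\ge s_{ij}\}|.$$

Let $u$ be the sorted size vector of a configuration, so $u_1\le1$. Let $w_q$ be the smallest allowed entry that is at least $u_{2^{\lfloor\log q\rfloor}}$. Then $u_q\le w_q\le2u_{\lceil q/2\rceil}+1/n$. Splitting into odd and even coordinates gives $\psi_i(w)\le4\psi_i(u)+1\le5$.

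Hence, if $\mathrm{CLP}(1)$ is feasible, then so is the following polynomial-size LP, in which $w$ ranges over the profiles with $\psi_i(w)\le5$:
$$\sum_wy_{iw}=1,\qquad \sum_{i,w}z_{iwj}=1,\qquad 0\le z_{iwj}\le y_{iw},\qquad \sum_{j':\,s_{ij'}\ge s_{ij}}z_{iwj'}\le N_{iwj}\,y_{iw}.$$

Given a solution, fix $i,w$ with $y_{iw}>0$. Lay out the jobs in non-increasing order of size as consecutive half-open intervals of lengths $z_{iwj}/y_{iw}$. Select those that meet $\tau+\mathbb Z$, for a uniform $\tau\in[0,1)$. Job $j$ is selected with probability $z_{iwj}/y_{iw}$. The selected set fits $w$, because each $N_{iwj}$ is an integer. At most $n+1$ sets arise, and their probabilities multiplied by $y_{iw}$ give a solution of $\mathrm{CLP}(5)$. ∎

A *fractional assignment* of a set of jobs is a vector $x\ge0$ with $\sum_ix_{ij}=1$ for each job $j$ in the set. We use the following known results.

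**Lemma 2.2 ([LST90, ST93]).** *Given weights $a_{ij}\ge0$ and a fractional assignment $x$, one can find in polynomial time an assignment that uses only pairs with $x_{ij}>0$ and has the following property. After at most one job is removed from machine $i$, its jobs have total weight at most $\sum_ja_{ij}x_{ij}$.*

**Lemma 2.3 ([MT10]).** *Consider finitely many events, each determined by a specified subset of a finite family of independent variables. Write $B'\sim B$ if $B'\ne B$ and their subsets intersect. Suppose numbers $\lambda_B\in(0,1)$ satisfy $\Pr[B]\le\lambda_B\prod_{B'\sim B}(1-\lambda_{B'})$ for all $B$. Then repeatedly resampling the variables of an event that holds reaches an outcome avoiding all events, after at most $\sum_B\lambda_B/(1-\lambda_B)$ resamplings in expectation.*

We also need two tail bounds. Suppose $G$ is a function of independent variables, and changing the $u$-th variable changes $G$ by at most $c_u$. McDiarmid's inequality [McD89] states that
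$$\Pr[G-\mathbb EG>t]\le\exp\Big(-2t^2\Big/\sum_uc_u^2\Big).\tag{1}$$
Suppose $L$ is a sum of independent mean-zero variables bounded by $b$ in absolute value, and $\operatorname{Var}L\le\sigma^2$. Bennett's inequality [Ben62] implies that
$$\Pr[L\le-t]\le\big(e\sigma^2/(bt)\big)^{t/b}.\tag{2}$$

## 3 The Basic Case: Few Machines

We first round the LP with a loss of $O(\log m+\sqrt{\log n})$. This proves Theorem 1.1 when $m\le2^{O(\sqrt{\log n})}$, and its ingredients are reused in the general case. Scale the norms so that we are given a solution $y$ of $\mathrm{CLP}(1)$.

Call job $j$ *admissible* for machine $i$ if $\operatorname{load}_i(\{j\})\le1$. For such a pair, let the *capacity* $c_{ij}$ be the largest $q\le n$ such that the vector of $q$ copies of $s_{ij}$ has $\psi_i$-norm at most $1$. Define the *weight* $a_{ij}:=1/c_{ij}$, and let $a_i(S):=\sum_{j\in S}a_{ij}$. All fractional assignments below use only admissible pairs.

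The argument rests on two lemmas, which are proved in Section 3.1. The first compares weight with load.

**Lemma 3.1.** *Let $S$ be a set of jobs admissible for machine $i$, and let $R\ge2$ be an integer.*

*(a) If $\operatorname{load}_i(S)\le1$, then $a_i(S)\le H_n$.*

*(b) If $a_i(S)\le1/R$, then $\operatorname{load}_i(S)\le\log_Rn$.*

The second completes a partial schedule whose remainder is thin.

**Lemma 3.2.** *Suppose every machine has selected at most $K$ configurations, and let $U$ be the set of jobs in none of the selected configurations. Let $x$ be a fractional assignment of $U$ with $\sum_{j\in U}a_{ij}x_{ij}\le1/R$ for all $i$. Then one can find in polynomial time a schedule of makespan at most $K+1+\log_Rn$.*

**The rounding procedure.** From now on let
$$R:=2^{\lceil\sqrt{\log n}\,\rceil},\qquad\text{so that}\qquad\log_Rn\le\sqrt{\log n}.$$
Put $x_{ij}:=\sum_{S\ni j}y_{iS}$ and $K:=\lceil\ln(2mRH_n)\rceil$. Each machine $i$ draws $K$ independent configurations from the distribution $y_i$. If the uncovered jobs satisfy the hypothesis of Lemma 3.2 with this $x$, we apply that lemma. Otherwise we draw again.

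**Analysis.** Job $j$ is uncovered with probability $\prod_i(1-x_{ij})^K\le e^{-K}$. By Lemma 3.1(a), $\sum_ja_{ij}x_{ij}=\sum_Sy_{iS}\,a_i(S)\le H_n$. Therefore
$$\mathbb E\sum_i\sum_{j\in U}a_{ij}x_{ij}\le mH_ne^{-K}\le\frac1{2R}.$$
By Markov's inequality, each attempt succeeds with probability at least $1/2$. The makespan is at most $K+1+\log_Rn=O(\log m+\sqrt{\log n})$.

### 3.1 Proofs of Technical Lemmas

*Proof of Lemma 3.1.* Order $S$ by non-increasing size. Capacities are non-decreasing in this order, so weights are non-increasing.

(a) The sorted size vector of $S$ dominates $q$ copies of its $q$-th entry. So the job of rank $q$ has capacity at least $q$, and $a_i(S)\le\sum_q1/q\le H_n$.

(b) The job of rank $q$ has weight at most $a_i(S)/q$, and hence capacity at least $Rq$. For $b=1,2,\dots$, let $S_b$ consist of the jobs with ranks in $[R^{b-1},R^b)$. If $S_b$ is nonempty, its largest job has capacity at least $R^b>|S_b|$. It follows that $\operatorname{load}_i(S_b)\le1$, and also that $R^b\le n$. So at most $\log_Rn$ of these sets are nonempty, and subadditivity gives the claim. ∎

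*Proof of Lemma 3.2.* Give each covered job to one machine that selected a configuration containing it. This contributes load at most $K$ per machine. Assign $U$ by Lemma 2.2. Each machine receives a set of weight at most $1/R$ and at most one further admissible job. By Lemma 3.1(b), these contribute at most $\log_Rn+1$. ∎

## 4 Generalized Makespan on Any Number of Machines

We now remove the dependence on $m$. Section 4.1 proves the local lemma, and Section 4.2 puts the LP solution into a form to which it applies. Section 4.3 combines the two. The matching lower bound is in Section 4.4.

### 4.1 A Local Lemma for Bounded Total Influence

In the next lemma, each function may depend on every variable. The proof reveals the variables in decreasing order of influence, and introduces one bad event for each scale of influence.

**Lemma 4.1.** *Let $Z_1,\dots,Z_m$ be independent variables with finite ranges, and let $F_1,\dots,F_m$ be nonnegative functions of them. Suppose that changing $Z_u$ changes $F_v$ by at most $I_{uv}$. Suppose also that, for some $\Delta\ge2^{11}$ and all $u,v$,*
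$$\sum_{u'}I_{u'v}\le\Delta,\qquad\sum_{v'}I_{uv'}\le\Delta,\qquad\mathbb EF_v\le\Delta^{-8}.$$
*Then some outcome has $F_v\le1$ for all $v$. It can be found in expected polynomial time, given the numbers $I_{uv}$, samplers for the variables, and a procedure that computes the expectation of $F_v$ conditioned on the values of any subset of the variables.*

*Proof.* For $s\ge0$ define
$$\eta_s:=\Delta^{-2}8^{-s},\qquad U_{vs}:=\{u:I_{uv}\ge\eta_s\},\qquad n_{vs}:=|U_{vs}|,\qquad G_{vs}:=\mathbb E\big[F_v\mid(Z_u)_{u\in U_{vs}}\big].$$
We use the levels $s=0,\dots,s^*$, where $s^*$ is the first level at which $\eta_s$ is at most every positive $I_{uv}$. Then $G_{vs^*}=F_v$.

**The bad events.** Let $B_{v0}$ be the event $G_{v0}>1/2$. For $s\ge1$, let $B_{vs}$ be the event
$$G_{vs}-G_{v,s-1}>t_{vs}:=\frac{n_{vs}\,\eta_{s-1}}{40\Delta}+2^{-s-2}.$$
The event $B_{vs}$ is determined by the variables in $U_{vs}$. Summing a geometric series for each $u$ gives
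$$\sum_{s\ge1}n_{vs}\eta_{s-1}\le\sum_u\ \sum_{s:\,\eta_s\le I_{uv}}8\eta_s\le\frac{64}7\sum_uI_{uv}\le10\Delta.$$
Hence $\sum_{s\ge1}t_{vs}\le1/4+1/4$. If no bad event holds, telescoping gives $F_v\le1$ for all $v$.

**Their probabilities.** Markov's inequality gives $\Pr[B_{v0}]\le2\Delta^{-8}$. For $s\ge1$, condition on the variables in $U_{v,s-1}$. Then $G_{vs}$ is a function of the variables in $U_{vs}\setminus U_{v,s-1}$, and its mean is $G_{v,s-1}$. By independence, changing such a variable $Z_u$ changes $G_{vs}$ by at most $I_{uv}<\eta_{s-1}$.

The sum of the squares of these $I_{uv}$ is at most $n_{vs}\eta_{s-1}^2$, and also at most $\Delta\eta_{s-1}$. If it is zero, then $B_{vs}$ never holds. Otherwise apply (1). Since $t_{vs}^2$ is at least the sum of the squares of its two terms, we may use one of the two bounds for each term. We get
$$\Pr[B_{vs}]\le\exp\Big(-\frac{n_{vs}}{800\Delta^2}-\frac{2^s\Delta}{64}\Big).\tag{3}$$

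**The local condition.** Give $B_{vs}$ the number $\lambda_s:=\Delta^{-7}16^{-s}$. A fixed $u$ lies in $U_{vs}$ for at most $\Delta/\eta_s=\Delta^38^s$ indices $v$. So the numbers of all events involving $Z_u$ sum to at most $\sum_s\Delta^38^s\lambda_s\le2\Delta^{-4}$. As $1-\lambda\ge e^{-2\lambda}$ for $0\le\lambda\le1/2$, the condition of Lemma 2.3 follows from
$$\Pr[B_{vs}]\le\lambda_s\exp\big(-4n_{vs}\Delta^{-4}\big).\tag{4}$$

For $s=0$ we have $n_{v0}\le\Delta^3$, so the right side of (4) is at least $\Delta^{-7}/2\ge2\Delta^{-8}$. For $s\ge1$, (4) follows from (3), because $\Delta\ge2^{11}$ gives
$$\frac1{800\Delta^2}\ge\frac4{\Delta^4}\qquad\text{and}\qquad\frac{2^s\Delta}{64}\ge\frac{s\Delta}{32}\ge7\ln\Delta+s\ln16.$$
Lemma 2.3 now finds the outcome with $O(m)$ expected resamplings. Each of the $m(s^*+1)$ events can be tested using the given procedure. ∎

### 4.2 Sparsifying and Filtering the LP Solution

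A configuration of one machine may contain many jobs that have low weight there and high weight elsewhere. The choice made by that machine then has a very large total influence. Property (iii) below rules this out.

**Lemma 4.2.** *Let $M:=4\lceil2\ln(2n)\rceil$. From a solution of $\mathrm{CLP}(1)$ one can compute, in expected polynomial time, configurations $C_{i1},\dots,C_{iM}$ for each machine $i$ and a fractional assignment $x$ of all jobs, such that:*

*(i) every job lies in $C_{ir}$ for exactly $M/4$ pairs $(i,r)$;*

*(ii) $\sum_ja_{ij}x_{ij}\le4H_n$ for every machine $i$;*

*(iii) if $j\in C_{ur}$, then $\sum_ia_{ij}x_{ij}\le a_{uj}$.*

*Proof.* Each machine $i$ draws independent configurations $S_{i1},\dots,S_{iM}$ from $y_i$. An *occurrence* of job $j$ is a pair $(i,r)$ with $j\in S_{ir}$. The number of occurrences of $j$ is a sum of independent indicators with mean $M$. By the Chernoff bound it is below $M/2$ with probability at most $e^{-M/8}\le1/(2n)$. Repeat the sampling until every job has at least $M/2$ occurrences.

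For each job $j$, keep exactly $M/2$ occurrences and sort them by $a_{ij}$. Call the $M/4$ largest *high* and the other $M/4$ *low*. Let $C_{ir}\subseteq S_{ir}$ be the set of jobs for which $(i,r)$ is high. Let $x_{ij}$ be $4/M$ times the number of low occurrences of $j$ on machine $i$.

Property (i) is immediate. For (ii), Lemma 3.1(a) gives $\sum_ja_{ij}x_{ij}\le\frac4M\sum_ra_i(S_{ir})\le4H_n$. For (iii), the sum $\sum_ia_{ij}x_{ij}$ is the average weight of the low occurrences of $j$, which is at most the weight of any high one. ∎

### 4.3 The Approximation Algorithm

**Theorem 4.3.** *Given a solution of $\mathrm{CLP}(T)$, one can find in expected polynomial time a schedule of makespan $O(\sqrt{\log n})\cdot T$. Consequently, Generalized Makespan has an algorithm that runs in expected polynomial time and always returns an $O(\sqrt{\log n})$-approximation.*

*Proof.* Scale so that $T=1$, and apply Lemma 4.2. With $R$ as in Section 3, put
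$$\Delta:=\max\{2^{11},\,RMH_n\},\qquad K:=\lceil36\ln\Delta\rceil=O(\sqrt{\log n}).$$
For each machine $u$, let $Z_u$ be an independent uniform element of $[M]^K$. The machine selects the configurations $C_{ur}$ whose indices appear in $Z_u$. Let $U$ be the set of uncovered jobs, and define
$$F_v:=R\sum_{j\in U}a_{vj}x_{vj}.$$
We verify the hypotheses of Lemma 4.1.

**Expectations.** Let $d_{uj}:=|\{r:j\in C_{ur}\}|$. By (i), job $j$ is uncovered with probability $\prod_u(1-d_{uj}/M)^K\le e^{-K/4}\le\Delta^{-9}$. By (ii), $\mathbb EF_v\le4RH_n\Delta^{-9}\le\Delta^{-8}$. Conditional expectations are computed from the same product, with the factor of each fixed machine replaced by $0$ or $1$.

**Influences.** Let $C_u:=\bigcup_rC_{ur}$. Changing $Z_u$ affects only jobs in $C_u$, so we may take
$$I_{uv}:=R\sum_{j\in C_u}a_{vj}x_{vj}.$$
Every job lies in at most $M/4$ of the sets $C_u$. So (ii) gives
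$$\sum_uI_{uv}\le R\cdot\frac M4\cdot4H_n\le\Delta.$$
By (iii) and Lemma 3.1(a),
$$\sum_vI_{uv}\le R\sum_{j\in C_u}a_{uj}\le R\sum_{r=1}^Ma_u(C_{ur})\le RMH_n\le\Delta.$$

Lemma 4.1 therefore finds selections with $F_v\le1$ for all $v$. Lemma 3.2 turns them into a schedule of makespan at most $K+1+\log_Rn=O(\sqrt{\log n})$.

**Choosing the threshold.** Let $T_0:=\max_j\min_i\operatorname{load}_i(\{j\})$, so that $T_0\le\mathrm{OPT}\le nT_0$. The cases $T_0\in\{0,\infty\}$ are trivial. Otherwise run Lemma 2.1 for $T=T_0,2T_0,4T_0,\dots$ until it returns a solution. This happens for some $T\le2\,\mathrm{OPT}$, and we round the resulting solution of $\mathrm{CLP}(5T)$. ∎

### 4.4 Lower Bound for Generalized Makespan

**Theorem 4.4.** *There is a constant $c>0$ such that a polynomial-time $c\sqrt{\log n}$-approximation for Generalized Makespan, for all sufficiently large $n$, implies $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{(\log N)^{O(1)}})$. This holds even for restricted assignment with one explicitly given ordered norm. For randomized algorithms, the same holds with $\mathrm{BPTIME}$ in place of $\mathrm{DTIME}$.*

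We reduce from Label Cover. An instance is a bipartite graph with a label set $\Sigma_x$ for each node $x$, and a map $\pi_{xy}:\Sigma_x\to\Sigma_y$ for each edge $(x,y)$. A labeling $\ell$ satisfies this edge if $\pi_{xy}(\ell(x))=\ell(y)$.

**Lemma 4.5 ([ALMSS98, Raz98]).** *For every $\delta\in(0,1/2]$, a 3SAT formula of size $N$ can be mapped, in deterministic time $N^{O(\log(1/\delta))}$, to a Label Cover instance with label sets of size $(1/\delta)^{O(1)}$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, no labeling satisfies more than a $\delta$ fraction of them.*

The proof has four steps. We construct a random way to cover a set of labels, use it to build a hard hypergraph, amplify that hypergraph, and encode the result as a scheduling instance.

**Random covers.** Let $g\ge2$ be a power of two, let $k:=2^{20}g$, and let $\Sigma$ be a finite set. For $f\in\mathbb Z_g^\Sigma$ and $a\in\Sigma$, put $\zeta_a(f):=g\cdot\mathbf 1[f(a)=0]-1$. For uniform $f$, these variables are independent, with mean $0$ and variance $g-1$.

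For $F:\mathbb Z_g^\Sigma\to\{0,1\}$ and $D\subseteq\Sigma$, let $\gamma_D:=\mathbb E\big[F\prod_{a\in D}\zeta_a\big]$. Bessel's inequality gives
$$\sum_{D\subseteq\Sigma}\frac{\gamma_D^2}{(g-1)^{|D|}}\le1.\tag{5}$$
Hence the list $A(F):=\{a:|\gamma_{\{a\}}|>1/16\}$ has at most $256g$ labels.

A *random cover* of a set $W\subseteq\Sigma$ is the family of at most $k$ functions generated as follows.

1. Give each $a\in W$ an independent uniform position $\theta_a\in[0,1)$. For a dyadic interval $J$ of length $|J|\le1/g$, put $\xi_a^J:=(\mathbf 1[\theta_a\in J]-|J|)/(1-|J|)$.
2. Independently, choose uniformly among the partitions of $[0,1)$ into at most $k$ dyadic intervals of length at most $1/g$. These correspond to distinct full binary trees with at most $k$ leaves, so there are at most $4^k$ of them.
3. For each interval $J$ of the partition, independently draw $f_J\in\mathbb Z_g^\Sigma$ with density $\prod_{a\in W}\big(1+\xi_a^J\zeta_a(f)\big)$ relative to the uniform distribution.

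In step 3, the factor of $a$ equals $g\cdot\mathbf 1[f(a)=0]$ if $\theta_a\in J$, and $(1-g|J|\cdot\mathbf 1[f(a)=0])/(1-|J|)$ otherwise. Both are nonnegative with mean $1$, so the product is a density. Moreover, **every $a\in W$ is a zero of some function in the cover**, namely the one whose interval contains $\theta_a$.

**Lemma 4.6.** *Suppose $\mathbb EF\ge1/2$ and $W\cap A(F)=\emptyset$. With probability at least $\frac12\cdot16^{-k}$, every function $f$ in a random cover of $W$ has $F(f)=1$.*

*Proof.* Fix a dyadic interval $J$ and let $\rho:=g|J|\le1$. Expand the density in step 3. Given the positions, a function drawn for $J$ has $F=1$ with probability
$$P_J=\sum_{D\subseteq W}\gamma_D\prod_{a\in D}\xi_a^J=\mathbb EF+L_1+L_2,$$
where $L_1$ collects the terms with $|D|=1$ and $L_2$ those with $|D|\ge2$.

Over the random positions, the $\xi_a^J$ are independent and have mean zero. They satisfy $|\xi_a^J|\le1$, and their variance is $\rho/(g-\rho)\le\rho/(g-1)$. So (5) gives $\mathbb EL_1^2\le\rho$ and $\mathbb EL_2^2\le\rho^2$. Since $W$ avoids $A(F)$, each term of $L_1$ has absolute value at most $1/16$.

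Call $J$ *bad* if $P_J<1/4$. This requires $L_1\le-1/8$ or $L_2\le-1/8$. By (2) and Chebyshev's inequality,
$$\Pr[J\text{ is bad}]\le(128e\rho)^2+64\rho^2\le2^{17}\rho^2.$$
There are $2^sg$ dyadic intervals with $\rho=2^{-s}$. So the expected number of bad intervals, over all $s\ge0$, is at most $2^{18}g$. With probability at least $1/2$ there are at most $2^{19}g$ of them.

Fix such positions. Start with the $g$ intervals of length $1/g$, and keep halving any bad interval. This ends in a partition into at most $g+2^{19}g\le k$ intervals, none of them bad. Step 2 picks this partition with probability at least $4^{-k}$. Given that it does, all functions drawn in step 3 have $F=1$ with probability at least $4^{-k}$. ∎

**A hard hypergraph.** Let $\Gamma$ be a finite abelian group. A *$\Gamma$-hypergraph* consists of a finite vertex set $V$ with an action $v\mapsto v+c$ of $\Gamma$, a probability measure $\nu$ on $V$ invariant under this action, and a list of nonempty hyperedges. We call it *colorable* if there is a map $\chi:V\to\Gamma$ with $\chi(v+c)=\chi(v)+c$ such that every hyperedge contains a vertex of color $0$.

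Fix a 3SAT formula of sufficiently large size $N$, and let $g$ be the least power of two that is at least $\log N$.

**Lemma 4.7.** *There is an absolute integer constant $r\ge2$ for which the following holds, with $Q:=2^{g^r}$. In deterministic time $2^{g^{O(1)}}$ one can construct a $\mathbb Z_g$-hypergraph with at most $Q$ vertices and a list of exactly $Q$ hyperedges, each of size at most $2k$, such that:*

*(a) if the formula is satisfiable, the hypergraph is colorable;*

*(b) otherwise, every $O\subseteq V$ with $\nu(O)\le1/8$ is disjoint from at least an $\eta$ fraction of the list, where $\eta=2^{-O(g)}$.*

*Proof.* Apply Lemma 4.5 with $\delta:=2^{-18}g^{-2}$. The vertices are the pairs $(x,f)$, where $x$ is a node and $f\in\mathbb Z_g^{\Sigma_x}$. The group acts by adding a constant to $f$. To sample from $\nu$, choose a uniform edge, a uniform endpoint $x$ of it, and a uniform $f$.

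We first define a random hyperedge. Choose a uniform edge $(x,y)$ and a uniform subset $W\subseteq\Sigma_y$. Take the vertices $(y,f)$ for $f$ in a random cover of $W$. Add the vertices $(x,f)$ for $f$ in an independent random cover of $\pi_{xy}^{-1}(\Sigma_y\setminus W)$.

Suppose a labeling $\ell$ satisfies all edges, and let $\chi(x,f):=f(\ell(x))$. Either $\ell(y)\in W$ or $\ell(x)\in\pi_{xy}^{-1}(\Sigma_y\setminus W)$. In both cases the hyperedge contains a vertex of color $0$.

Now suppose the formula is unsatisfiable and $\nu(O)\le1/8$. Let $F_x(f):=\mathbf 1[(x,f)\notin O]$ and $A_x:=A(F_x)$. By Markov's inequality, a random endpoint $x$ of a random edge has $\mathbb EF_x<1/2$ with probability at most $1/4$. So at most half of the edges have such an endpoint.

Next, label each node by a random element of its list, or arbitrarily if the list is empty. An edge with $\pi_{xy}(A_x)\cap A_y\ne\emptyset$ is satisfied with probability at least $(256g)^{-2}$. Such edges therefore form at most a $(256g)^2\delta=1/4$ fraction. Thus at least a quarter of the edges satisfy
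$$\mathbb EF_x\ge\tfrac12,\qquad\mathbb EF_y\ge\tfrac12,\qquad\pi_{xy}(A_x)\cap A_y=\emptyset.$$
For such an edge, with probability at least $2^{-512g}$ the set $W$ contains $\pi_{xy}(A_x)$ and avoids $A_y$. Lemma 4.6 then applies to both covers. So the random hyperedge avoids $O$ with probability at least
$$2\eta:=\tfrac14\cdot2^{-512g}\cdot\tfrac14\cdot16^{-2k}.$$

It remains to turn this distribution into a list. The Label Cover instance has $2^{O(g\log g)}$ edges and label sets of size $g^{O(1)}$. Hence there are $2^{g^{O(1)}}$ vertices and $2^{g^{O(1)}}$ possible hyperedges. Only the first $k$ bits of each position matter, so all probabilities can be computed exactly by enumeration, in time $2^{g^{O(1)}}$.

Choose the constant $r$ so that both counts are at most $Q/2$. List each hyperedge of probability $p>0$ exactly $\lceil pQ/2\rceil$ times. This takes at most $Q$ entries, and we pad to length $Q$ by repeating one of them. Any family of hyperedges of probability at least $2\eta$ occupies at least an $\eta$ fraction of the list. ∎

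**Amplification.** The hypergraph above has $g$ colors but $2^{g^r}$ hyperedges. The next product raises the number of colors to $g^r$, while the logarithm of the size grows only by a constant factor. It relies on both $k$ and $\log(1/\eta)$ being linear in $g$.

**Lemma 4.8.** *Let $h:=g^r$. In deterministic time $2^{g^{O(1)}}$ one can construct a $\mathbb Z_g^r$-hypergraph with $2^{O(h)}$ vertices and hyperedges, such that:*

*(a) if the formula is satisfiable, the hypergraph is colorable;*

*(b) otherwise, every set that meets all hyperedges has measure at least $8^{-r}$.*

*Proof.* Index the list of Lemma 4.7 as $(e_\omega)_{\omega\in\mathbb F_Q}$. Let $t:=\lceil2(2k)^r/\eta\rceil=2^{O(g)}$, and fix a set $X\subseteq\mathbb F_Q$ of size $t$. This is possible for large $N$, since $r\ge2$.

The new vertices are the words in $V^r$, with the product measure and the coordinatewise action. A hyperedge is built in $r$ rounds, starting from the set $Y_0$ that contains only the empty word. In round $d$, choose $\alpha_d,\beta_d\in\mathbb F_Q$, choose $z_w\in X$ for each $w\in Y_{d-1}$, and let
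$$Y_d:=\{wv:\ w\in Y_{d-1},\ v\in e_{\alpha_dz_w+\beta_d}\}.$$
The hyperedges are all the sets $Y_r$ that can be obtained this way. Since $|Y_d|\le(2k)^d$, their number is at most
$$Q^{2r}\cdot t^{\,r(2k)^{r-1}}=2^{O(g^r)}=2^{O(h)}.$$

(a) Color words coordinatewise. By induction on $d$, each $Y_d$ contains a word whose letters all have color $0$.

(b) Let $O\subseteq V^r$ have measure less than $8^{-r}$. Call a word of length $d$ *light* if a random completion of it lies in $O$ with probability less than $8^{d-r}$. The empty word is light, and a light word of length $r$ is not in $O$. It suffices to make the choices so that every $Y_d$ consists of light words.

Suppose this holds for $Y_{d-1}$, and let $w\in Y_{d-1}$. By Markov's inequality, the set $O_w:=\{v:wv\text{ is not light}\}$ has measure less than $1/8$. So at least an $\eta$ fraction of the $e_\omega$ avoid $O_w$.

For uniform $\alpha_d,\beta_d$, the $t$ elements $\alpha_dz+\beta_d$ with $z\in X$ are uniform and pairwise independent. By Chebyshev's inequality, the probability that none of them indexes a hyperedge avoiding $O_w$ is at most $1/(\eta t)\le\frac12(2k)^{-r}$. A union bound over $w$ gives one pair $\alpha_d,\beta_d$ for which every $w\in Y_{d-1}$ has a suitable $z_w$. With these choices, all words in $Y_d$ are light. ∎

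**Encoding by an ordered norm.** We can now finish the reduction.

*Proof of Theorem 4.4.* Take the hypergraph of Lemma 4.8, and let $\mathcal E$ be its set of hyperedges. The machines are its $m$ vertices. Enumerate the group as $c_1,\dots,c_h$, and put $B:=4m|\mathcal E|=2^{O(h)}$.

For each class $b\in[h]$ and each $e\in\mathcal E$, create $mB^b$ jobs of size $2^{-b}$ that may run only on the machines in $e+c_b$. Class $b$ has $B^{b+1}/4$ jobs in total, so $B^h\le n\le B^{h+1}$ and $\log n=O(h^2)$. All machines use the ordered norm
$$\psi:=\sum_{a=1}^h(2/B)^a\operatorname{top}_{B^a}.$$

Suppose the formula is satisfiable, and let $\chi$ be a coloring. Every set $e+c_b$ contains a machine of color $c_b$, and we send the corresponding jobs there. Each machine then receives jobs of at most one class $b$. The term of $\psi$ with index $a\le b$ is at most $2^{a-b}$. The term with index $a>b$ is at most
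$$(2/B)^a\cdot\frac{B^{b+1}}4\cdot2^{-b}=\frac12\,(2/B)^{a-b-1}.$$
Since $B\ge4$, the makespan is at most $2+1=3$.

Suppose the formula is unsatisfiable, and consider any schedule of finite makespan. Let $O_b$ be the set of machines that receive at least $B^b$ jobs of class $b$. By the pigeonhole principle, $O_b$ meets $e+c_b$ for every $e\in\mathcal E$. So $O_b-c_b$ meets every hyperedge. By Lemma 4.8(b) and the invariance of the measure, $O_b$ has measure at least $8^{-r}$.

It follows that some machine lies in at least $8^{-r}h$ of the sets $O_b$. For each such $b$, the $b$-th term of its load is at least $(2/B)^bB^b2^{-b}=1$. So the makespan is at least $8^{-r}h$.

The ratio between the two cases is $8^{-r}h/3=\Omega(\sqrt{\log n})$, because $r$ is an absolute constant. The reduction is deterministic and takes time $2^{g^{O(1)}}=2^{(\log N)^{O(1)}}$. For a small enough constant $c$, running a $c\sqrt{\log n}$-approximation and evaluating the makespan of its output decides satisfiability within a bound of the same form. ∎

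## References

- [ABP23] N. Ayyadevara, N. Bansal and M. Prabhu. On minimizing generalized makespan on unrelated machines. APPROX 2023. arXiv:2307.13937.
- [AIS26] D. Alemán Espinosa, S. Ibrahimpur and C. Swamy. Approximation algorithms for norm-budgeted packing problems. arXiv:2607.12437, 2026.
- [ALMSS98] S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM*, 1998.
- [BCS09] N. Bansal, A. Caprara and M. Sviridenko. A new approximation method for set covering problems, with applications to multidimensional bin packing. *SIAM J. Comput.*, 2009.
- [Ben62] G. Bennett. Probability inequalities for the sum of independent random variables. *J. Amer. Statist. Assoc.*, 1962.
- [BJKW19] V. Braverman, S. H.-C. Jiang, R. Krauthgamer and X. Wu. Coresets for ordered weighted clustering. ICML 2019. arXiv:1903.04351.
- [CG89] B. Chor and O. Goldreich. On the power of two-point based sampling. *J. Complexity*, 1989.
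- [CS19] D. Chakrabarty and C. Swamy. Approximation algorithms for minimum norm and ordered optimization problems. STOC 2019. arXiv:1811.05022.
- [DGKR05] I. Dinur, V. Guruswami, S. Khot and O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM J. Comput.*, 2005.
- [DLR23] S. Deng, J. Li and Y. Rabani. Generalized unrelated machine scheduling problem. SODA 2023.
- [FHKS02] U. Feige, M. M. Halldórsson, G. Kortsarz and A. Srinivasan. Approximating the domatic number. *SIAM J. Comput.*, 2002.
- [GL18] V. Guruswami and E. Lee. Strong inapproximability results on balanced rainbow-colorable hypergraphs. *Combinatorica*, 2018.
- [HS19] D. G. Harris and A. Srinivasan. The Moser–Tardos framework with partial resampling. *J. ACM*, 2019. arXiv:1406.5943.
- [IS21] S. Ibrahimpur and C. Swamy. Minimum-norm load balancing is (almost) as easy as minimizing makespan. ICALP 2021.
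- [KMS23] T. Kesselheim, M. Molinaro and S. Singla. Online and bandit algorithms beyond $\ell_p$ norms. SODA 2023. arXiv:2210.13755.
- [LLRS01] T. Leighton, C.-J. Lu, S. Rao and A. Srinivasan. New algorithmic aspects of the local lemma with applications to routing and partitioning. *SIAM J. Comput.*, 2001.
- [LST90] J. K. Lenstra, D. B. Shmoys and É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Math. Programming*, 1990.
- [LV92] J.-H. Lin and J. S. Vitter. $\epsilon$-approximations with minimum packing constraint violation. STOC 1992.
- [LY94] C. Lund and M. Yannakakis. On the hardness of approximating minimization problems. *J. ACM*, 1994.
- [McD89] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.
- [MT10] R. A. Moser and G. Tardos. A constructive proof of the general Lovász local lemma. *J. ACM*, 2010.
- [Raz98] R. Raz. A parallel repetition theorem. *SIAM J. Comput.*, 1998.
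- [SF11] Z. Svitkina and L. Fleischer. Submodular approximation: sampling-based algorithms and lower bounds. *SIAM J. Comput.*, 2011.
- [ST93] D. B. Shmoys and É. Tardos. An approximation algorithm for the generalized assignment problem. *Math. Programming*, 1993.
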